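# Utilitarian Guarantees for Maximin Share Allocations

Claude

*Autonomous unpublished manuscript*

## Abstract

The maximin share (MMS) is a standard benchmark for dividing indivisible goods fairly. Since it cannot always be met, one asks for $\alpha$-MMS allocations, which give every agent an $\alpha$-fraction of her share. The utilitarian welfare lost to this requirement was known only for $\alpha\le 1/2$, where the price of fairness for $n$ agents with scaled additive valuations is $\Theta(\sqrt n)$. We show that the price is $(\frac12+o(1))\sqrt n$ for every fixed $\alpha$ below the best ratio that can be guaranteed for large $n$. This includes $2/3$, $3/4$, and every $\alpha<7/9$. Up to lower-order terms, raising $\alpha$ in this range therefore costs no worst-case welfare. In contrast, exact MMS has price $\Omega(n)$ on the instances where it is attainable.

## 1 Introduction

When indivisible goods are divided among agents with additive valuations, total welfare is easy to maximize: the Greedy rule hands each good to an agent who values it most. However, Greedy can be very unfair. If a few specialists each care about one kind of good and everybody else likes all goods equally, the specialists receive everything.

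The *maximin share* (Budish 2011) protects against this. It is the value an agent can secure by splitting the goods into $n$ parts and receiving the worst one. Allocations that give everyone this value need not exist (Kurokawa, Procaccia, and Wang 2018). A long line of work has therefore raised the fraction $\alpha$ that can be guaranteed, from $2/3$ to $3/4$ and beyond.

What do these stronger guarantees cost? The usual measure is the *price of fairness*, the worst-case ratio between the optimal welfare and the welfare of the best fair allocation. Barman, Bhaskar, and Shah (2020) proved that the price of $\frac12$-MMS is $\Theta(\sqrt n)$. To our knowledge, no $o(n)$ bound has been shown for any $\alpha>1/2$, and the leading constant has not been determined even for $\alpha=1/2$.

The difficulty is that a large $\alpha$ may leave no room to spare. If every agent needs three of $3n$ goods, a single misplaced good destroys fairness.

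### 1.1 Our Contribution

Let $\alpha_n$ be the best MMS ratio that can be guaranteed for $n$ agents, and let $\alpha_\infty=\liminf_n\alpha_n$. Our main result (Theorem 3) is that

$$\text{the price of }\alpha\text{-MMS is }\left(\tfrac12+o(1)\right)\sqrt n\quad\text{for every fixed }\alpha\in(0,\alpha_\infty).$$

For $\alpha>\alpha_\infty$, fair allocations fail to exist for infinitely many $n$. Thus the theorem covers every admissible constant except $\alpha_\infty$ itself, whatever that number is. We also show that exact MMS has price $\Omega(n)$ on the instances where it is attainable (Section 3).

Our plan comes from the analysis of the Method of Equal Shares in participatory budgeting by Baychkov, Brill, and Peters (2025). They follow Greedy while equal budgets can pay for it and bound the value of the remaining spending by a floor. They then credit the greedy purchases with their excess over the floor and balance the two terms by the AM–GM inequality.

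We transfer this plan to private goods, where an agent's budget is one part of every other agent's maximin partition. These budgets can pay for a portion of the Greedy allocation whose excess is about $\mathrm{OPT}^2/n$ in the critical range (Section 4). The floor is a welfare of $1-o(1)$, and proving it is the main technical step (Section 5). Together they give $1+\mathrm{OPT}^2/n\ge 2\,\mathrm{OPT}/\sqrt n$ (Section 6).

### 1.2 Related Work

**Price of Fairness.** For divisible goods, the price of proportionality and of envy-freeness is about $\sqrt n/2$ (Caragiannis et al. 2012; Bertsimas, Farias, and Trichakis 2011). For indivisible goods, the closest work to ours is that of Barman, Bhaskar, and Shah (2020), who also combine an absolute welfare bound with one relative to the optimum. Envy-based notions were studied there and by Bei et al. (2021), Li et al. (2024), and Bu et al. (2025). The budgeting analysis that we adapt extends one for committee elections by Brill and Peters (2024).

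**Approximate Maximin Shares.** For every $n$, the ratio $\alpha_n$ is at least $3/4$ (Ghodsi et al. 2018). This was improved to $3/4+3/3836$ (Akrami and Garg 2024), $10/13$ (Heidari et al. 2025), and $7/9$ (Huang and Zhou 2025). Ezra and Garbuz (2026) show that $\alpha_4\le 20/21$. Feige and Grinberg (2026a, 2026b) study existence for large $n$ and prove, among other things, that $\alpha_n\le1-\Omega(1/\log n)$. We claim no new existence result, and any lower bound on $\alpha_\infty$ can be inserted into our theorem.

**Rounding and Absorption.** Grouping items by rank and rounding a vertex of a linear program are techniques from bin packing (Fernandez de la Vega and Lueker 1981; Karmarkar and Karp 1982). Our repair of rounding errors is modeled on absorption and lattice arguments for hypergraph matchings (Rödl, Ruciński, and Szemerédi 2006; Keevash and Mycroft 2015).

## 2 Preliminaries

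An *instance* has agents $[n]=\{1,\dots,n\}$, a set $M$ of $m$ goods, and nonnegative additive valuations $v_i$. Unless stated otherwise, it is *scaled*, meaning that $v_i(M)=1$ for all $i$. An *allocation* is a partition $(A_1,\dots,A_n)$ of $M$, and its *welfare* is $\sum_i v_i(A_i)$. Goods that our constructions leave over may be assigned arbitrarily. We write $\bar v=\frac1n\sum_i v_i$ for the average valuation.

**Greedy.** Let $(O_1,\dots,O_n)$ give each good to an agent who values it most, called its *owner*. This allocation has the maximum welfare, denoted $\mathrm{OPT}$. The *surplus* of a set $X\subseteq O_i$ is $v_i(X)-\bar v(X)\ge0$. Let $a_i\in[0,1]$ be the surplus of $O_i$, so that $\sum_i a_i=\mathrm{OPT}-1$.

**Maximin Shares.** Let $\mu_i(X,k)$ be the largest value $\mu$ such that $X$ can be partitioned into $k$ parts, each worth at least $\mu$ to agent $i$. Her maximin share is $\mu_i=\mu_i(M,n)\le 1/n$. An allocation is *$\alpha$-MMS* if $v_i(A_i)\ge\alpha\mu_i$ for all $i$. Formally, $\alpha_n$ is the supremum of all $\alpha\le1$ for which every $n$-agent instance, scaled or not, has such an allocation.

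**Example 1.** There are four agents and four goods. Agent 1 values $g_1,g_2$ at $1/2$ each, agent 2 values $g_3,g_4$ at $1/2$ each, and agents 3 and 4 value every good at $1/4$. Then $\mathrm{OPT}=2$ and $a_1=a_2=1/2$. The maximin shares are $0,0,\frac14,\frac14$, so for $\alpha\in(0,1]$ the best $\alpha$-MMS allocation has welfare $3/2$.

We use three standard facts (see Bouveret and Lemaître 2016; Barman and Krishnamurthy 2020).

- **(F1)** For $k\ge 2$ and any good $g$, we have $\mu_i(X\setminus\{g\},k-1)\ge\mu_i(X,k)$.
- **(F2)** Number the goods from best to worst. If a multiset $X$ and a set $Y$ satisfy $|X\cap[t]|\le|Y\cap[t]|$ for all $t$, then the elements of $X$ can be replaced by distinct, weakly better goods of $Y$.
- **(F3)** An instance is *ordered* if $M=[m]$ and every $v_i$ is nonincreasing. Sorting each agent's values gives an ordered instance with the same maximin shares. Every allocation for it yields an allocation of the original instance in which no agent has less value.

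For $\mu_i>0$, define additive *weights* by $w_i(g)=\min\{1,v_i(g)/\mu_i\}$. No good weighs more than 1, so a set of weight $W$ contains $\lfloor W/2\rfloor$ disjoint bundles of weight at least 1.

**Lemma 1.** *If $\mu_i>0$, then $n\le w_i(M)\le2n$, and $M$ can be partitioned into $n$ parts whose weights lie in $[1,3]$.*

**Utilitarian Guarantees.** The *price of $\alpha$-MMS* is the supremum, over scaled $n$-agent instances, of $\mathrm{OPT}$ divided by the highest welfare of an $\alpha$-MMS allocation. Its reciprocal is the *utilitarian guarantee*. Asymptotic notation refers to $n\to\infty$, and the error terms in our theorems do not depend on the instance. Proofs not given in the text appear in the appendix.

## 3 Negative Results

We first record how much welfare must be lost. The construction extends Example 1 and follows Caragiannis et al. (2012) and Barman, Bhaskar, and Shah (2020).

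**Proposition 1.** *For every $\alpha\in(0,1]$, the price of $\alpha$-MMS is at least $\lfloor\sqrt n\rfloor/2$.*

*Proof.* Take $n$ goods and let $r=\lfloor\sqrt n\rfloor$. Each of $r$ specialists values her own set of $r$ goods at $1/r$ each, and these sets are disjoint. The other agents value every good at $1/n$. Then $\mathrm{OPT}\ge r$.

Every non-specialist has a positive maximin share and must receive a good. Hence the specialists receive at most $r$ goods, worth at most 1 in total. The others also obtain at most 1 in total. ∎

One might hope for an $O(\sqrt n)$ bound for exact MMS whenever the instance at hand allows it. This fails.

**Proposition 2.** *For every even $n\ge4$, some instance has a $1$-MMS allocation, yet every such allocation has welfare at most $12\,\mathrm{OPT}/(n-2)$.*

## 4 Following Greedy While Shares Allow

In this section, we let a few agents leave with pieces of their Greedy bundles, without lowering the maximin share of anyone who stays.

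**Definition 1.** An *affordable prefix* consists of a set $S$ of at most $n^{0.8}$ agents and bundles $R_i\subseteq O_i$ for $i\in S$, with union $R$, such that

1. $v_i(R_i)\ge1/n$ for all $i\in S$, and
2. $\mu_j(M\setminus R,\,n-|S|)\ge\mu_j$ for all $j\notin S$.

Its *surplus* is the total surplus of the bundles $R_i$.

In Example 1, giving $g_1$ to agent 1 and $g_3$ to agent 2 is an affordable prefix with surplus $1/2$.

**Theorem 1.** *Every instance with $m\le5n^3$ and $\mathrm{OPT}\ge\sqrt n/2$ has an affordable prefix with surplus at least*
$$(1-o(1))\min\left\{\frac{\mathrm{OPT}^2}{n},\ \frac{2\,\mathrm{OPT}}{\sqrt n}\right\}.$$

The proof rests on the observation that deleting an evenly spread $f$-fraction of the goods costs only about $fn$ parts, although it may damage all of them.

**Lemma 2.** *Let $\eta,f>0$, let $s\ge0$ be an integer, and let $L=1+\lfloor\log_{1+\eta}m\rfloor$. Suppose that, for every $t$, the set $R$ contains at most $ft+s$ of agent $j$'s $t$ best goods. Then $\mu_j(M\setminus R,n-d)\ge\mu_j$ for every integer $d$ with $(1+\eta)fn+s+L\le d<n$.*

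Random samples of the Greedy bundles are evenly spread for all agents at once. This leads to the next lemma, in which $x_+=\max\{x,0\}$.

**Lemma 3.** *Let $m\le5n^3$, let $T$ be a set of at most $n^{0.8}$ agents, and let $Q\le n^{0.6}$ be a positive integer. There are a set $T'\subseteq T$ with $|T\setminus T'|\le2n/Q$ and an affordable prefix with surplus at least*
$$\frac{1-o(1)}{n}\Big(\sum_{i\in T'}\sqrt{(a_i-2Q/n)_+}\Big)^2-\frac1n .$$

*Proof of Theorem 1.* Let $T$ consist of the $\lfloor n^{0.8}\rfloor$ agents with the largest $a_i$.

**Case 1:** every agent outside $T$ has $a_i\le \mathrm{OPT}\cdot n^{-1.05}$. Apply Lemma 3 with $Q=\lfloor n^{0.6}\rfloor$. Since $\sqrt x\ge x$ on $[0,1]$, the sum in the lemma is at least
$$\mathrm{OPT}-1-\mathrm{OPT}\cdot n^{-0.05}-\frac{2n}{Q}-\frac{2Q|T|}{n}=(1-o(1))\,\mathrm{OPT}.$$
The surplus is therefore at least $(1-o(1))\,\mathrm{OPT}^2/n$.

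**Case 2:** otherwise, every $i\in T$ has $a_i>\mathrm{OPT}\cdot n^{-1.05}\ge n^{-0.55}/2$. Apply Lemma 3 with $Q=\lfloor n^{0.4}\rfloor$. For large $n$, we have $2Q/n\le a_i/2$ for all $i\in T$, and $|T'|\ge|T|/2$. The surplus is thus
$$\Omega\big(|T|^2\cdot\mathrm{OPT}\cdot n^{-2.05}\big)=\Omega\big(\mathrm{OPT}\cdot n^{-0.45}\big),$$
which exceeds $2\,\mathrm{OPT}/\sqrt n$ for large $n$. ∎

## 5 A Welfare Floor for the Remaining Agents

Sharing every good equally would give welfare $\bar v(M)$. We now show that approximate MMS allocations can nearly match this.

**Theorem 2.** *Fix $\beta\in(0,\alpha_\infty)$ and $\delta>0$. For large $n$, every instance with $m\le n^4$ and $v_i(M)\le1$ for all $i$ has a $\beta$-MMS allocation with welfare at least $\bar v(M)-\delta$.*

Ideally, every agent would receive a random part of her own maximin partition. This uses each good exactly once in expectation. If some slack can be created, we can round this lottery. If not, we start from an arbitrary fair allocation and let almost all agents switch to their random parts, in an exchange that is balanced exactly.

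Fix a constant $\Lambda\ge1$. Call an instance *bounded* if it is ordered, $n\le m\le n^5$, and $v_i(M)\le1$ and $v_i(g)\le\Lambda/n$ for all $i$ and $g$.

In a bounded instance, an agent with $\mu_i=0$ values fewer than $n$ goods positively. We give her weight 1 on the first $n$ goods and weight 0 elsewhere. Then every $w_i$ is nonincreasing, satisfies the conclusions of Lemma 1, and obeys
$$\mu_i\,w_i(g)\le v_i(g)\le\frac{\Lambda}{n}\,w_i(g).\tag{1}$$
Fix a partition $\mathcal P_i$ as in Lemma 1 for each agent. A *random part* of agent $i$ is a uniformly random member of $\mathcal P_i$.

A bundle $B$ is *acceptable* to $i$ if $w_i(B)\ge\beta$. By (1), an allocation of acceptable bundles is $\beta$-MMS. A *lottery profile* gives each agent a random acceptable bundle $B_i$. It has *slack* $\sigma$ if the *load* $\sum_i\Pr[g\in B_i]$ of every good $g$ is at most $1-\sigma$. Random parts have slack 0 and expected welfare $\bar v(M)$.

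**Lemma 4.** *Fix $\sigma>0$. For large $n$, a bounded instance with a lottery profile of slack $\sigma$ has an allocation of acceptable bundles with welfare at least $\sum_i\mathbb E[\min\{v_i(B_i),3\Lambda/n\}]-o(1)$.*

The next lemma will remove the imbalance of the exchange.

**Lemma 5.** *Let $\mathcal D\subseteq\mathbb Z^K$ carry positive numbers $y_x$ with $\sum_x y_x\|x\|<\infty$ and $\sum_x y_x x=0$. There are a finite set $F\subseteq\mathcal D$ and a constant $C$ with the following property. For every finite sum $e$ of elements of $\mathcal D$, the vector $-e$ is a sum of at most $C\|e\|$ elements of $F$. Repetitions are allowed in both sums.*

*Proof of Theorem 2.* We first prove the claim for bounded instances. Suppose that it fails. Then there is a sequence of bounded instances with $n\to\infty$ in which every allocation of acceptable bundles has welfare below $\bar v(M)-\delta$. We pass to subsequences freely. Fix $\varepsilon>0$ with
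$$\varepsilon\le\min\{1/10,\ (1-\beta)/2\}\qquad\text{and}\qquad(\Lambda+2)\varepsilon<\delta .$$

**Step 1: There is no slack.** For each $\sigma>0$, only finitely many of the instances have a lottery profile with slack $\sigma$. Otherwise, let each agent use this profile with probability $\varepsilon$ and a random part with probability $1-\varepsilon$. The mixture has slack $\varepsilon\sigma$. By (1), every part is worth at most $3\Lambda/n$. Lemma 4 then gives welfare $(1-\varepsilon)\bar v(M)-o(1)$, a contradiction.

**Step 2: Dust is negligible.** Let $D_i=\{g:w_i(g)\le\varepsilon\}$ be agent $i$'s *dust*. We claim that
$$\sum_i w_i(D_i)=o(n^2).\tag{2}$$
If not, then since $w_i(M)\le2n$, there is $c>0$ such that infinitely many instances have at least $cn$ agents with $w_i(D_i)\ge cn$.

For such an agent, remove dust from each part until weight $\varepsilon$ has been removed or no dust remains. Each part loses less than $2\varepsilon$ and stays acceptable. Parts weigh at most 3, so the removed goods weigh at least $\varepsilon cn/3$ in total. She therefore has at least $(1+\varepsilon c/7)n$ disjoint acceptable bundles.

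Let these agents choose uniformly among their bundles, and let all others use random parts. This profile has constant slack, contradicting Step 1.

**Step 3: A starting allocation.** The maximin share of each $w_i$ is at least 1. Since $\beta<\alpha_\infty$, for large $n$ there is an allocation $(A_1,\dots,A_n)$ of acceptable bundles.

Let the *head* $H$ consist of the first $\min\{m,\lceil2n/\varepsilon\rceil\}$ goods. Every good outside $H$ is dust for everyone. Put $h_i=|A_i\cap H|$, so that $\sum_i h_i=O(n)$.

Along a subsequence, $\frac1n\sum_{i:h_i\le k}h_i$ converges to a limit $\lambda_k$ for every integer $k$. The $\lambda_k$ increase to a finite limit $\lambda$. Choose $b_n\to\infty$ with $b_n\le n^{0.1}$ so slowly that $\frac1n\sum_{i:h_i\le b_n}h_i\to\lambda$. Call agent $i$ *light* if $h_i\le b_n$ and *heavy* otherwise. There are $o(n)$ heavy agents, and
$$\lim_{k\to\infty}\ \limsup_{n\to\infty}\ \frac1n\sum_{i\text{ light},\ h_i>k}h_i=0.\tag{3}$$
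In particular, any $o(n)$ light agents hold $o(n)$ head goods.

Let $Z$ be the set of head goods held by heavy agents. We claim that
$$\sum_i w_i(Z)=o(n^2).\tag{4}$$
If not, then for some $c\in(0,1]$, infinitely many instances have a set $J$ of at least $cn$ agents with $w_i(Z)\ge cn$. Each of them has at least $cn/3$ disjoint acceptable bundles inside $Z$.

Let every light agent use $A_i$ or a random part with probability $1/2$ each, and let heavy agents use random parts. All loads are at most $1+o(1)$, and loads on $Z$ are at most $1/2+o(1)$. Now each agent in $J$ shifts probability $c/12$ from her random part to a uniform choice among her bundles inside $Z$. This lowers every load by at least $c^2/12$ and then raises loads on $Z$ by at most $1/4$. We obtain constant slack, contradicting Step 1.

**Step 4: Requests and their types.** Let $\gamma=\varepsilon^2/3$ and $u_i=w_i+nv_i$. The average $\bar u$ of the $u_i$ is nonincreasing and takes values in $[0,\Lambda+1]$. Split $H$ into *classes* according to $\lfloor4\bar u(g)/\gamma\rfloor$. This gives a constant number $K$ of intervals, some possibly empty.

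A class is *steep* for $i$ if $u_i$ drops by more than $\gamma$ from its first good to its last. By Markov's inequality, each class is steep for at most $n/4$ agents.

For each of the $n^2$ pairs $(i,P)$ with $P\in\mathcal P_i$, define the *request*
$$B(i,P)=P\setminus(D_i\cup Z).$$
It lies in $H\setminus Z$ and has at most $3/\varepsilon$ goods. Requested goods in classes that are steep for $i$ are *strict*. For light $i$, the *type* $x(i,P)\in\mathbb Z^K$ records, for each class, the number of requested goods minus the number of goods in $A_i$.

Along a subsequence, the fraction of pairs having type $x$ converges to a limit $y_x$ for every $x$. Let $\mathcal D=\{x:y_x>0\}$. By (3), the types are uniformly integrable. Hence $\sum_xy_x=1$, $\sum_xy_x\|x\|<\infty$, and
$$z:=\sum_xy_x\,x=\lim_{n\to\infty}\frac1{n^2}\sum_{i\text{ light}}\ \sum_{P\in\mathcal P_i}x(i,P)\le0.\tag{5}$$
The inequality holds in every coordinate, because each good of $H\setminus Z$ is requested in at most $n$ pairs and held in exactly $n$ pairs of this sum.

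**Step 5: Choosing who moves.** Call $(i,P)$ *usable* if $i$ is light, $x(i,P)\in\mathcal D$, and $w_i(P\setminus B(i,P))\le\varepsilon$. By (2), (4), and $\sum_xy_x=1$, only $o(n^2)$ pairs are unusable. Call an agent *stuck* if more than a tenth of her pairs are unusable. There are $o(n)$ stuck agents, including all heavy ones.

Let $G$ be the set of head goods held by agents who are not stuck. Let $X$ consist of $H\setminus(Z\cup G)$, together with the first $\lceil n^{0.8}\rceil$ goods of $G$ in each class (all of them, if there are fewer). By (3), $|X|=o(n)$.

A usable pair is *safe* if its agent is not stuck and its request avoids $X$. At most $|X|$ parts of any agent meet $X$. Thus only $o(n^2)$ pairs are unsafe, and each agent who is not stuck has at least $(0.9-o(1))n$ safe pairs.

Independently, each agent draws a random part. If her pair is safe, she becomes a *mover* with probability $1-\varepsilon$ and a *reserve* otherwise. Write $B_i$ and $x_i$ for her request and type.

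Apply Lemma 5 to the projections of the vectors in $\mathcal D$ onto the coordinates where $z$ vanishes. Choosing preimages, we obtain a finite set $F\subseteq\mathcal D$ that does not depend on $n$. With probability tending to 1, all of the following hold.

- **(a)** In each class and for every $t$, movers hold at least $0.8t-n^{0.7}$ of the first $t$ goods of $G$. Movers and reserves together make at most $t/4+n^{0.7}$ strict requests for these goods.
- **(b)** $\sum_{\text{movers}}x_i=(1-\varepsilon)nz+o(n)$.
- **(c)** For every $x\in F$, there are $\Omega(n)$ reserves of type $x$.
- **(d)** $\sum_{\text{movers}}v_i(B_i)\ge(1-\varepsilon)\bar v(M)-\Lambda\varepsilon-o(1)$.

We first check these bounds in expectation. For (a), the holder of a good in $G$ moves with probability at least $0.8$, and each good receives at most $1/4$ strict requests on average. For (b), use (5), noting that by (3) the $o(n^2)$ unsafe pairs contribute $o(n^2)$ to its sum. For (c), use $y_x>0$. For (d), inequality (1) gives $v_i(P)\le3\Lambda/n$ for every pair and $v_i(P\setminus B(i,P))\le\Lambda\varepsilon/n$ for every safe pair.

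After multiplying (d) by $n$, each of these $O(n)$ quantities is a sum of $n$ independent terms of size $O(n^{0.1})$. By Hoeffding's inequality and a union bound, with probability tending to 1 none deviates from its mean by more than $n^{0.7}$. Fix such an outcome.

**Step 6: The exchange.** By (b), the movers' types sum to $o(n)$ on the coordinates where $z$ vanishes. By Lemma 5 and (c), we can turn $o(n)$ reserves with types in $F$ into movers so that this sum becomes exactly zero there. The other coordinates are $-\Omega(n)$ and change by $o(n)$. In every class, the movers now hold at least as many goods as they request.

The movers pool their goods, and everyone else keeps $A_i$. In each class, we serve the strict requests first. There are none for the first $\lceil n^{0.8}\rceil$ goods of $G$, and for larger $t$ we have $t/4+n^{0.7}\le0.8t-n^{0.7}$. By (a) and (F2), each strict request can be served with a weakly better pooled good of its class. The other requests receive arbitrary remaining pooled goods of their classes.

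Each request loses at most $\gamma$ in weight and at most $\gamma/n$ in value. Every mover thus has weight at least $1-\varepsilon-3\gamma/\varepsilon=1-2\varepsilon\ge\beta$, so all bundles are acceptable. By (d), the welfare is at least $\bar v(M)-(\Lambda+2)\varepsilon-o(1)$. This contradiction proves the claim for bounded instances.

**Step 7: General instances.** Let $\Lambda=\max\{4,2/\delta\}$. Among the remaining agents and goods, repeatedly find a pair of highest value and, if this value is at least $\Lambda/n$, let the agent leave with the good. She has at least her maximin share, and by (F1) no remaining share decreases.

If $\lceil n/\Lambda\rceil$ agents leave, stop. Their welfare is at least 1, and the at least $n/2$ others have a $\beta$-MMS allocation.

Otherwise, let $W$ be the welfare of those who left. Every remaining agent values the removed goods at most $W$. Their average value for the remaining goods is therefore at least $\bar v(M)-1/\Lambda-W$. Pad with worthless goods if necessary and apply (F3). The resulting instance is bounded, and the bounded case with error $\delta/2$ completes the proof. ∎

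## 6 The Utilitarian Guarantee of Approximate MMS

We now add the surplus from Section 4 to the floor from Section 5.

**Theorem 3.** *For every fixed $\alpha\in(0,\alpha_\infty)$, the price of $\alpha$-MMS is $(\frac12+o(1))\sqrt n$. Equivalently, its utilitarian guarantee is $(2+o(1))/\sqrt n$.*

Both earlier theorems assume polynomially many goods. The following lemma removes this assumption.

**Lemma 6.** *The goods of any instance can be merged into at most $5n^3$ indivisible lots so that $\mathrm{OPT}$ is unchanged and each maximin share remains at least $(1-1/n)\mu_i$.*

*Proof of Theorem 3.* The lower bound is Proposition 1. For the upper bound, fix $\beta\in(\alpha,\alpha_\infty)$ and apply Lemma 6. For large $n$, a $\beta$-MMS allocation of the lots is an $\alpha$-MMS allocation of the goods. Write $\mathrm{OPT}=x\sqrt n$.

If $x<1/2$, Theorem 2 gives welfare $1-o(1)\ge(2-o(1))x$.

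If $x\ge1/2$, take the affordable prefix of Theorem 1, and let $\Delta$ be its surplus. The remaining agents value $M\setminus R$ at least $\bar v(M\setminus R)-|S|/n$ on average. Apply Theorem 2 to them and the remaining goods. By Definition 1, the combined allocation is $\beta$-MMS. Its welfare is at least
$$\sum_{i\in S}v_i(R_i)+1-\bar v(R)-o(1)=1+\Delta-o(1).$$
Since the surplus already subtracts $\bar v(R)$, no value is counted twice. By Theorem 1 and the AM–GM inequality, this welfare is at least
$$(1-o(1))\min\{1+x^2,\,2x\}=(2-o(1))\,x.\qquad∎$$

The existence results cited in Section 1.2 give the following.

**Corollary 1.** *For every fixed $\alpha\in(0,7/9)$, and in particular for $\alpha=2/3$ and $\alpha=3/4$, the price of $\alpha$-MMS is $(\frac12+o(1))\sqrt n$.*

## 7 Conclusion and Future Work

We determined the price of $\alpha$-MMS, including its leading constant, for every fixed $\alpha<\alpha_\infty$. It does not depend on $\alpha$, and it matches the price of proportionality for divisible goods.

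Several questions remain. First, Theorem 2 uses compactness, so our proof gives neither an explicit error term nor a polynomial-time algorithm. Second, we do not cover $\alpha=\alpha_\infty$ or ratios that tend to 1 with $n$. It would be interesting to locate the transition to the linear price of Proposition 2. Third, our replacement arguments need additivity, which leaves submodular valuations open.

## Appendix: Omitted Proofs

### Proofs from Section 2

*Proof of Lemma 1.* Every part of a maximin partition weighs at least 1, so $w_i(M)\ge n$.

A set of weight above 2 contains a bundle of weight at most 2 and value above $\mu_i$. Take a single good of value above $\mu_i$ if there is one, and otherwise a minimal subset of weight above 1. If $w_i(M)>2n$, we could remove $n$ such bundles in turn, contradicting the definition of $\mu_i$.

Now start from a maximin partition. While some part weighs more than 3, another weighs less than 2. Move a good from the former to the latter. The donor stays above 2 and the recipient stays below 3, so the process ends with all weights in $[1,3]$. ∎

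### Proofs from Section 3

*Proof of Proposition 2.* We use the rows-versus-columns device of Kurokawa, Procaccia, and Wang (2018). Write $n=2k-2$.

A set of cells of a $k\times k$ grid sums to 1 in every doubly stochastic matrix only if it meets every permutation matrix exactly once. Such a set has no two cells in different rows and different columns, so it is a full row or a full column. Hence a generic positive doubly stochastic matrix has no other set of cells summing to 1. Fix one, and call its entries *base values*.

The goods are the $k^2$ cells and $k-2$ *prizes*. There are $k$ *row agents* and $k-2$ *column agents*. Let $\xi>0$ be sufficiently small. We describe the values before scaling.

- Row agents use the base values, except that $\xi$ is moved from each cell $(1,j)$ with $j<k$ to cell $(1,k)$. To them, every row is worth 1, and only column $k$ is worth at least 1.
- Column agents use the transposed modification.
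- Every prize is worth 1, except that row agent $i\le k-2$ values prize $i$ at $n$.

Every maximin share is 1, since at least $k$ parts of any partition contain no prize. Giving the rows to the row agents and the prizes to the column agents is therefore $1$-MMS.

In any $1$-MMS allocation, at least $k$ agents have no prize, and each of them needs base value at least $1-k\xi$. For small $\xi$, there are exactly $k$ such agents, and each has base value exactly 1. They thus receive all the rows or all the columns. At least two of them are row agents, which excludes the columns. So at most one of them is a column agent, and at most one row agent has a prize.

After scaling, that agent has value at most 1 and every other agent has value at most $2/n$. The welfare is at most 3, whereas $\mathrm{OPT}\ge(k-2)/2=(n-2)/4$. ∎

### Proofs from Section 4

*Proof of Lemma 2.* Number the goods in $j$'s order, and let $P_1,\dots,P_n$ be her maximin partition. Call the numbers $\lceil(1+\eta)^\ell\rceil$ for $0\le\ell<L$ *checkpoints*. Every $t\in[m]$ has a checkpoint in $[t/(1+\eta),t]$.

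Minimize $\sum_ky_k$ over $y\in[0,1]^n$ subject to
$$\sum_ky_k\,|P_k\cap[t']|\ge(1+\eta)ft'\quad\text{for every checkpoint }t'.$$
The constant vector $(1+\eta)f$ is feasible, and an optimal vertex has at most $L$ fractional coordinates. Its support thus selects at most $(1+\eta)fn+L$ parts, which contain at least $ft$ goods of every $[t]$.

Also select the parts containing the $s$ best goods not yet covered. At most $d$ parts are now selected, and their union $U$ satisfies
$$|U\cap[t]|\ge\min\{t,ft+s\}\ge|R\cap[t]|\quad\text{for all }t.$$
By (F2), the goods outside $U$ can be replaced by distinct, weakly better goods outside $R$. This turns the unselected parts into at least $n-d$ disjoint subsets of $M\setminus R$, each worth at least $\mu_j$. ∎

*Proof of Lemma 3.* Let $\eta=n^{-0.1}$. Call $g\in O_i$ *small* if $v_i(g)<1/n$. For $i\in T$, define $O_i'$ and $k_i$ as follows.

- If the small goods of $O_i$ are worth at least $2Q/n$ to $i$, let $O_i'=O_i$ and $k_i=\infty$.
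- Otherwise, let $O_i'$ consist of the goods of $O_i$ that are not small, and let $k_i=|O_i'|$.

The surplus $a_i'$ of $O_i'$ is at least $(a_i-2Q/n)_+$. Agents with $k_i=0$ contribute nothing to the bound, and we ignore them.

We find numbers $n_i$ with $\sum_{i\in T'}n_i\le(1+o(1))n$ and an affordable prefix with surplus at least $\sum_{i\in T'}a_i'/n_i-1/n$. The Cauchy–Schwarz inequality then gives the lemma.

**Case 1:** $\sum_{i\in T}\min\{k_i,Q\}<(1+4\eta)n$. Let $T'=\{i\in T:k_i<Q\}$, which omits at most $2n/Q$ agents, and let $n_i=k_i$. Give each $i\in T'$ the good of highest surplus in $O_i'$. This prefix is affordable by (F1).

**Case 2:** otherwise, let $q\le Q$ be minimal with $\sum_{i\in T}\min\{k_i,q\}\ge(1+4\eta)n$. Let $T'=T$ and $n_i=\min\{k_i,q\}$. By minimality, $\sum_in_i\le(1+4\eta)n+|T|$.

Sort each $O_i'$ by decreasing $v_i$ and cut it into blocks of $q$ goods, padding the last block with blanks. Independently draw one uniform position from every block, and give the goods drawn to their owners. Let $R^0$ be the set of these goods.

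Every nonempty draw is worth at least $1/n$ to its owner. This is clear if $k_i<\infty$. If $k_i=\infty$, the small goods in the first block are worth less than $Q/n$, so the later blocks are worth at least $Q/n$. Each drawn position is worth at least the average of the next block, so the draw is worth at least $Q/(nq)\ge1/n$.

Agent $i$'s draw is nonempty with probability $n_i/q$. If it is empty, give her a uniformly random good of $O_i'$ instead. Overall, she receives each good of $O_i'$ with probability $1/n_i$, so the expected surplus is $\sum_ia_i'/n_i$.

It remains to check the second condition of Definition 1. The number $Y$ of agents with a nonempty draw has mean at least $(1+4\eta)n/q$, and $n/q\ge n^{0.4}$. By the Chernoff bound, $Y\ge(1+3\eta)n/q$ except with probability $\exp(-\Omega(n^{0.2}))$.

For an agent $j$ and $t\in[m]$, let $V$ count the goods of $R^0$ among her $t$ best. It is a sum of independent indicators with mean at most $t/q$, so
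$$\mathbb E\big[(1+\eta)^V\big]\le e^{\eta t/q}\le(1+\eta)^{(1+\eta)t/q}.$$
Put $f=(1+\eta)/q$ and $s=\lceil8\log_{1+\eta}n\rceil$. Markov's inequality gives $\Pr[V>ft+s]\le n^{-8}$, and there are at most $5n^4$ pairs $(j,t)$.

For large $n$, all these bounds hold together with probability at least $1-n^{-2}$. Since $s+L=O(n^{0.1}\log n)=o(\eta n/q)$, we then have
$$(1+\eta)fn+s+L\le Y<n.$$
Lemma 2 gives $\mu_j(M\setminus R^0,n-Y)\ge\mu_j$ for all $j$, and (F1) accounts for the agents with empty draws. The surplus always lies in $[0,n]$, so some affordable outcome has surplus at least $\sum_ia_i'/n_i-1/n$. ∎

### Proofs from Section 5

*Proof of Lemma 4.* We may assume $\sigma<1$. Use the checkpoints $\min\{m,\lfloor(1+\sigma/2)^\ell\rfloor\}$ for $\ell\ge0$. There are $L=O(\log n)$ distinct ones, and every $t\in[m]$ has a checkpoint in $[t,(1+\sigma/2)t]$.

Consider the linear program whose variables are the agents' probabilities for their acceptable bundles. It maximizes $\sum_i\mathbb E[\min\{v_i(B_i),3\Lambda/n\}]$ subject to
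$$\sum_i\mathbb E\,|B_i\cap[t']|\le(1-\sigma)t'\quad\text{for every checkpoint }t'.$$
The given profile is feasible. An optimal vertex has at most $n+L$ positive variables, so all but at most $L$ agents use a single bundle. Ignoring the other agents loses at most $3\Lambda L/n=o(1)$. Counted with multiplicity, the remaining bundles contain at most $(1-\sigma/2)t$ goods of every $[t]$.

Let $k=\lceil2/\sigma\rceil$ and set aside the goods $k,2k,3k,\dots$. At least $(1-\sigma/2)t$ goods of every $[t]$ remain. By (F2), we can realize the bundles disjointly with weakly better goods that were not set aside.

Give the $r$-th ignored agent the goods $kr,\ kr+kL,\ kr+2kL,\dots$. Each of these weighs at least the average of the $kL$ positions starting at it, and fewer than $kL$ goods precede the first. Her weight is thus at least $n/(kL)-1\ge1$ for large $n$. ∎

*Proof of Lemma 5.* The convex cone generated by $\mathcal D$ equals the linear span of $\mathcal D$. Otherwise, some nonzero linear functional on the span would be nonnegative on $\mathcal D$, and hence positive on some element. This contradicts $\sum_xy_xx=0$.

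For each $x\in\mathcal D$, the vector $-x$ is therefore a nonnegative combination of finitely many elements of $\mathcal D$. As all vectors are integral, the coefficients can be chosen rational. So $-kx$ is a sum of elements of $\mathcal D$ for some integer $k\ge1$, and so is $-x=-kx+(k-1)x$.

The finite sums of elements of $\mathcal D$ thus form a subgroup of $\mathbb Z^K$. Choose a basis of this subgroup, and write every basis vector and its negative as such a sum. Let $F$ contain the elements used. The coordinates of $-e$ in this basis are $O(\|e\|)$, which proves the claim. ∎

### Proofs from Section 6

*Proof of Lemma 6.* Start with every good as its own lot. Call a lot *tiny* if it is worth at most $\mu_i/(2n)$ to every agent $i$ with $\mu_i>0$. While two tiny lots have the same owner, merge them. This preserves $\mathrm{OPT}$, and every merged lot is worth at most $\mu_i/n$ to each such agent.

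At the end, at most $n$ lots are tiny. Every other lot has weight above $1/(2n)$ for some agent. By Lemma 1, there are at most $4n^2$ such lots per agent, so there are at most $5n^3$ lots in total.

Fix $i$ with $\mu_i>0$ and a maximin partition for her. Remove all goods that belong to merged lots, and let $e_k$ be the value removed from part $k$. The merged lots are worth $\sum_ke_k$ in total. Process the parts in turn, adding merged lots until the current part is worth at least $(1-1/n)\mu_i$. A part that receives any lot ends with value at most $\mu_i$, so it uses value at most $e_k$. Hence the lots suffice for all parts. ∎
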